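# A short proof of the Džamonja–Shelah theorem on universal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda=\lambda^{<\lambda}\ge\aleph_0$. Džamonja and Shelah proved the following consistent with $2^\lambda$ large and a form of Martin's Axiom: every abstract elementary class with a workable approximation family has $\lambda^{++}$ jointly universal models of size $\lambda^+$. We give a short proof. It uses a single model-theoretic forcing, the same for all $\lambda$, and an iteration whose definition does not mention models.

## 1. Introduction.

A family of models is *jointly universal* for a class if every member of the class embeds into one of them. If $2^\lambda=\lambda^+$, one saturated model is universal for the models of size $\lambda^+$ of a complete first order theory of size at most $\lambda$. When $2^\lambda$ is large, the answer depends on the theory and on the universe of set theory.

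Shelah [Sh457] introduced approximation families in order to force small universal families for many classes at once. His applications include triangle-free graphs and, in [Sh500], simple theories. Džamonja and Shelah [DS04] repaired the forcing argument and extended it to $\lambda=\aleph_0$. Their main theorem and its conclusion appear below as Theorem 3.3 and Conclusion 3.4. We know of no other proof.

Besides the iterands for Martin's Axiom, [DS04] uses three forcings, each with its own chain condition argument. One enlarges a given model to a rich one. Another adds a tree of models together with partial embeddings of rich models into its branches. The last, needed for uncountable $\lambda$, selects total embeddings from the partial ones.

The idea of the present proof is to use workability inside the tree forcing. Arbitrary models can then be embedded directly into branches, and the branches are rich by genericity, so the first and last forcings disappear. The chain condition comes from the fact that compatibility can be checked one branch at a time (Claim 3.10). The iteration only arranges that forceable $\Sigma_1$ statements are true, and both the trees and the forcing axiom follow from this.

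Assigning one branch of a tree to each model is the idea of [Sh457] and [DS04]. Our conditions are a variant of those used in [DS04] for $\lambda=\aleph_0$, and related forcings for graphs appear in [DS03] and [CDM16]. The iteration follows the maximality arguments of Stavi and Väänänen [SV02] and Hamkins [Ha03]. The passage from absoluteness to a forcing axiom is as in Bagaria [Ba00]. As in [DS04], we quote Shelah's iteration theorem. No lemma proved in [DS04] is used.

One caution is needed. If the definition of workability printed in [DS04] is taken literally, the theorem is false. We use the definition as the proof there uses it. Remark 2.6 gives the details and the counterexample.

**Convention 1.1.** Throughout, $\lambda=\lambda^{<\lambda}\ge\aleph_0$ and $S=\{\delta<\lambda^+:\operatorname{cf}\delta=\lambda\}$. *Small* means of size $<\lambda$, and $|M|$ is the universe of $M$. Directed sets are nonempty. Forcing notions have a weakest element, and $p\le q$ means that $q$ is stronger. As in [DS04], abstract elementary classes are assumed to have amalgamation.

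## 2. Approximation families.

**Definition 2.1.** The *blocks* are the intervals $[\lambda\cdot\gamma,\lambda\cdot\gamma+\lambda)$ for $\gamma<\lambda^+$. A partial injection of $\lambda^+$ into itself is *lawful* if it keeps each point in its block. Examples are $\alpha\mapsto2\alpha$ and $\alpha\mapsto2\alpha+1$. Let $\mathrm{Ev}=\{2\alpha:\alpha<\lambda^+\}$.

**Definition 2.2** ([Sh457], [DS04]). Let $\delta$ range over the multiples of $\lambda$ below $\lambda^+$, and let $\langle\tau_\delta\rangle$ be an increasing sequence of vocabularies of size $\le\lambda$. A *strong $\lambda$-approximation family* is a partial order $(K,\le)$ of models whose universes are small subsets of $\lambda^+$. The vocabulary of $M\in K$ is $\tau_\delta$ for the least $\delta\supseteq|M|$, and $M\le N$ implies that $M$ is a submodel of a reduct of $N$. We need the following axioms.

- *Restriction.* The model $M{\restriction}\delta$ induced on $|M|\cap\delta$ belongs to $K$ and is $\le M$. If $M\le N$, then $M{\restriction}\delta\le N{\restriction}\delta$. Thus the empty model is the least element of $K$.
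- *Union.* The union of a small increasing sequence belongs to $K$ and is its least upper bound.
- *End Extension.* If $N{\restriction}\delta\le M$ and $|M|\subseteq\delta$, there is $L\ge M,N$ with $L{\restriction}\delta=M$.
- *Local Cardinality.* For each $\delta$, at most $\lambda$ members of $K$ have universe contained in $\delta$.
- *Uniformity.* If $h$ is lawful and defined on $|N|$, the copy $h(N)$ belongs to $K$, and $M\le N$ implies $h(M)\le h(N)$.
- *Density.* Every $M\in K$ has an extension in $K$ containing any given ordinal below $\lambda^+$.
- *Amalgamation.* If $M_0\le M_1,M_2$ and $|M_1|\cap|M_2|=|M_0|$, then $M_1,M_2$ have a common upper bound.

An *embedding* of $A\in K$ into $M\in K$ is a lawful $h$ with domain $|A|$ and $h(A)\le M$.

Comparable members with the same universe are equal, so restriction commutes with small unions. A small lawful map extends lawfully to any larger small domain, with the new values avoiding any given small set.

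**Observation 2.3.** If $A\le B$ and $h$ embeds $A$ into $M$, then $h$ extends to an embedding of $B$ into some $L\ge M$.

[Why? Extend $h$ lawfully to $|B|$ with new values outside $|M|$, and amalgamate $h(B)$ with $M$ over $h(A)$.]

**Definition 2.4.** A set $\Gamma\subseteq K$ is *closed* if it contains the unions of its small increasing sequences. It is *even* if all its members have universe contained in $\mathrm{Ev}$. It is *rich* if, whenever $A\in\Gamma$ and $A\le B\in K$, some lawful $g$ fixing $|A|$ pointwise has $g(B)\in\Gamma$.

Let $K^-_{\rm md}$ consist of the closed directed $\Gamma$ for which $\bigcup_{A\in\Gamma}|A|$ is unbounded in $\lambda^+$. Let $K_{\rm md}$ consist of those which are also rich and downward closed. By Uniformity, both classes are preserved under lawful images.

A lawful $h$ *embeds $\Gamma$ into $\Delta$* if $h(A)\in\Delta$ for all $A\in\Gamma$.

**Definition 2.5.** For $N\in K$, let $[N]$ be the union of the blocks meeting $|N|$. Write $N_1\cong_\delta N_2$ if there is an increasing bijection $\pi:[N_1]\to[N_2]$ which restricts to an isomorphism of $N_1$ onto $N_2$ once the symbols outside $\tau_\delta$ are discarded. Such a $\pi$ moves blocks rigidly, so it commutes with $\alpha\mapsto2\alpha$ and $\alpha\mapsto2\alpha+1$.

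For $\delta_1<\delta_2$ in $S$, call $N_1,N_2$ *$(\delta_1,\delta_2)$-twins* if
$$|N_1|\subseteq\delta_2,\qquad N_1{\restriction}\delta_1=N_2{\restriction}\delta_2,\qquad N_1\cong_{\delta_1}N_2 .$$
Their *root* is $N_1{\restriction}\delta_1$, and $\pi$ is the identity on the blocks meeting it.

The family $K$ is *workable* if the following hold.

**(W1)** There are ordinals $t_\delta(N)<\delta$, for $\delta\in S$ and $N\in K$, such that $\delta_1<\delta_2$ and $t_{\delta_1}(N_1)=t_{\delta_2}(N_2)$ imply $N_1\cong_{\delta_1}N_2$.

**(W2)** Suppose that $\Gamma\in K^-_{\rm md}$ is even and $N_1,N_2$ are twins. For $l=1,2$, suppose that $A_l\in\Gamma$, $A_l\le N_l$ and $|A_l|=|N_l|\cap\mathrm{Ev}$. Then there are $A\in\Gamma$ and $N\in K$ with $A_1,A_2\le A\le N$, and embeddings $g_l:N_l\to N$ which fix $|A_l|$ pointwise and agree on the root.

**Remark 2.6.** We compare this with the definition printed in [DS04].

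(1) There the isomorphism between $N_1$ and $N_2$ is called lawful. That forces $N_1=N_2$ and makes the condition vacuous. The proof in [DS04] applies the condition to arbitrary isomorphisms fixing the root, and (W2) asks for less than that. The maps $g_l$ are lawful, as in [Sh457, Definition 4.2].

(2) Clause (W1) is not printed there, but the chain condition proof assumes that the members of $K$ have at most $\lambda$ isomorphism types. This implies (W1): let $t_\delta(N)<\lambda$ code the copy of $N$ obtained by collapsing $[N]$ to its order type. In particular, (W1) is automatic for small vocabularies.

(3) Both adjustments are necessary. Let $K$ consist of all linear orders on small subsets of $\lambda^+$, ordered by extension. It satisfies the printed definitions. Let $\Gamma^-$ consist of the small subsets of $\mathrm{Ev}$ with their usual order. In a rich directed $\Gamma\supseteq\Gamma^-$, each of the $\lambda^+$ disjoint intervals $(2\alpha,2\alpha+2)$ would contain a point of the first block. So Theorem 3.3(f) fails for $K$. Now add $\lambda$ unary predicates which give each block its own type. Every isomorphism becomes lawful, so (W2) holds vacuously, and (f) still fails.

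A *$\Gamma$-triple* is a triple $(A,h,L)$ where $A\in\Gamma$ and $h$ embeds $A$ into $L\in K$. We order triples coordinatewise, by $\le$, $\subseteq$ and $\le$. The next claim is (W2) after a renaming of points.

**Claim 2.7.** Let $K$ be workable and let $\Gamma\in K^-_{\rm md}$ be even. Suppose that $(A_l,h_l,L_l)$ for $l=1,2$ are $\Gamma$-triples, that $L_1,L_2$ are $(\delta_1,\delta_2)$-twins via $\pi$, and that $h_2=\pi h_1\pi^{-1}$. Then the two triples have a common upper bound.

**Proof of the Claim.** Define a lawful $k_l$ on $|L_l|$ as $h_l^{-1}$ on the range of $h_l$ and as $\alpha\mapsto2\alpha+1$ elsewhere. Then $k_2\pi=\pi k_1$. Hence $k_1,k_2$ agree on the root, and the models $N_l=k_l(L_l)$ are twins. Also $A_l\le N_l$ and $|A_l|=|N_l|\cap\mathrm{Ev}$. Take $A,N,g_1,g_2$ from (W2).

The maps $g_1k_1$ and $g_2k_2$ agree on the root. Their union is $g_1k_1$ below $\delta_2$ and $g_2k_2$ from $\delta_2$ on, so it is lawful. Extend its inverse to a lawful $k$ on $|N|$. Then $L_l=k(g_l(N_l))\le k(N)$. For $a\in|A_l|$ we have $h_l(a)=kg_lk_lh_l(a)=k(a)$. So $(A,k{\restriction}|A|,k(N))$ is as required. $\bigstar_{2.7}$

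For the rest of the section, $\mathcal T\subseteq{}^{<\lambda^+}\lambda^+$ has size at most $\lambda^+$ and is closed under initial segments. A *branch* is a branch of length $\lambda^+$, viewed as a set of nodes. Put $\ell(\eta)=\lambda\cdot\lg(\eta)$.

**Definition 2.8.** A *$K$-tree* is a family $\bar\Delta=\langle\Delta_\eta:\eta\in\mathcal T\rangle$ of directed, closed, downward closed subsets of $K$ such that:

- $\Delta_\eta=\{M{\restriction}\ell(\eta):M\in\Delta_\nu\}$ whenever $\eta\trianglelefteq\nu$;
- $\Delta_\eta$ satisfies the demand of richness for all $B$ with $|B|\subseteq\ell(\eta)$.

The sets $\Delta_\eta$ increase along every branch $\rho$, and $\Delta_\rho=\bigcup_{\eta\in\rho}\Delta_\eta$ belongs to $K_{\rm md}$.

[Why? Every small subset of $\Delta_\rho$ lies in one $\Delta_\eta$. This gives everything except unboundedness, which follows from Density and richness.]

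**Definition 2.9.** Let $\mathcal K$ be an abstract elementary class whose vocabulary $\tau$ is contained in every $\tau_\delta$. Suppose that taking $\tau$-reducts maps $(K,\le)$ into $(\mathcal K,\le_{\mathcal K})$, preserving order. For directed $\Gamma\subseteq K$, let $M_\Gamma$ be the union of the $\tau$-reducts of its members.

We say that $K$ *approximates* $\mathcal K^+\subseteq\mathcal K_{\lambda^+}$ if every member of $\mathcal K^+$ is $\le_{\mathcal K}$-embeddable in $M_\Gamma$ for some $\Gamma\in K^-_{\rm md}$. (The definition in [DS04] demands more.)

The union of a $\le_{\mathcal K}$-directed family belongs to $\mathcal K$ and is its least upper bound [Sh88]. Hence $M_\Gamma\in\mathcal K$, and an embedding of $\Gamma$ into a directed $\Delta$ gives a $\le_{\mathcal K}$-embedding of $M_\Gamma$ into $M_\Delta$.

**Claim 2.10.** Suppose that ${\rm LS}(\mathcal K)\le\lambda$ and that $\langle M_\eta:\eta\in\mathcal T\rangle$ is a $\le_{\mathcal K}$-increasing tree of models of size $\lambda$. Then the tree has an *amalgam*: a model $M^*\in\mathcal K$ of size $\le\lambda^+$ with $\le_{\mathcal K}$-embeddings $g_\eta:M_\eta\to M^*$ such that $g_\eta\subseteq g_\nu$ for $\eta\trianglelefteq\nu$.

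**Proof of the Claim.** Start from $M_{\langle\rangle}$ and treat the nodes in a list of length at most $\lambda^+$, building a continuous chain of models of size $\lambda$. On reaching $\eta$, let $M'$ be the union of the $M_\nu$ with $\nu\trianglelefteq\eta$ for which $g_\nu$ is defined. The union of these $g_\nu$ embeds $M'$ into the current model. Amalgamate that model with $M_\eta$ over $M'$, keeping size $\lambda$. This defines $g_\eta$ and, by restriction, $g_\nu$ for all $\nu\trianglelefteq\eta$. Let $M^*$ be the union of the chain. $\bigstar_{2.10}$

## 3. Universals in $\lambda^+$.

**Definition 3.1** ([Sh546]). Let $\lambda>\aleph_0$ and let $\varepsilon<\lambda$ be a limit ordinal. Two players make $\varepsilon$ moves on a forcing $Q$.

At move $\zeta$, player I chooses conditions $q^\zeta_i$, for $i<\lambda^+$, above all $p^\xi_i$ with $\xi<\zeta$. She also chooses $f_\zeta:\lambda^+\to\lambda^+$, regressive on the intersection of $S$ with a club. At move $0$ her conditions are trivial and $f_0=0$. Player II replies with $p^\zeta_i\ge q^\zeta_i$.

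Player I wins if there is a club $E$ such that $\{p^\zeta_i,p^\zeta_j:\zeta<\varepsilon\}$ has an upper bound whenever $i<j$ are in $E\cap S$ and $f_\zeta(i)=f_\zeta(j)$ for all $\zeta$. The forcing *satisfies $*^\varepsilon_\lambda$* if she has a winning strategy.

For $\lambda=\aleph_0$, we read $*^\varepsilon_\lambda$ as ccc.

**Fact 3.2** ([Sh546, §1]; classical for $\lambda=\aleph_0$). The property $*^\varepsilon_\lambda$ implies the $\lambda^+$-cc. A $(<\lambda)$-support iteration of $(<\lambda)$-complete forcings satisfying $*^\varepsilon_\lambda$ is $(<\lambda)$-complete and satisfies $*^\varepsilon_\lambda$.

**Theorem 3.3.** Suppose that in $V_0$
$$\aleph_0\le\lambda=\lambda^{<\lambda}<\lambda^+=2^\lambda<2^{\lambda^+}\le\kappa<\mu=\mu^\kappa,$$
and fix a limit $\varepsilon<\lambda$ if $\lambda>\aleph_0$. Let $\mathcal T=({}^{<\lambda^+}\lambda^+)^{V_0}$. Let $R^*$ add $\mu$ Cohen subsets of $\lambda^+$ by conditions of size $\le\lambda$, and put $V=V_0^{R^*}$. Then there is a forcing $P\in V$ such that:

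**(a)** $P$ has size $\mu$.

**(b)** $P$ is $(<\lambda)$-complete and satisfies $*^\varepsilon_\lambda$, hence the $\lambda^+$-cc.

Moreover, the following hold in $V^P$.

**(c)** $\lambda^{<\lambda}=\lambda$ and $2^\lambda=2^{\lambda^+}=\mu$.

**(d)** If $Q$ is $(<\lambda)$-complete, satisfies $*^\varepsilon_\lambda$ and has size $\le\mu$, then for any $\lambda^+$ dense subsets of $Q$ some directed subset of $Q$ meets them all. For $\lambda=\aleph_0$, $MA(\aleph_1)$ holds.

**(e)** For every workable $K$ there are $\bar\Delta^\beta=\langle\Delta^\beta_\eta:\eta\in\mathcal T\rangle$, for $\beta<\lambda^{++}$, such that:

- (i) each $\bar\Delta^\beta$ is a $K$-tree;
- (ii) $\Delta^\beta_\rho\in K_{\rm md}$ for every $\beta$ and every branch $\rho$;
- (iii) every $\Gamma\in K^-_{\rm md}$ embeds into $\Delta^\beta_\rho$ for some $\beta$ and some branch $\rho\in V$.

**(f)** For workable $K$, every even $\Gamma^-\in K^-_{\rm md}$ is contained in a member of $K_{\rm md}$.

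**Conclusion 3.4.** Under the hypotheses of the Theorem, $V_0$ has a cofinality preserving forcing extension in which the following hold. Here $\mathcal K$ is any abstract elementary class with ${\rm LS}(\mathcal K)\le\lambda$.

(1) If a workable family approximates $\mathcal K_{\lambda^+}$, then $\mathcal K_{\lambda^+}$ contains a jointly universal family of $\lambda^{++}$ models.

(2) $\lambda^{<\lambda}=\lambda<2^\lambda=2^{\lambda^+}=\mu=\mu^\kappa$.

(3) The forcing axiom (d) holds.

(4) Suppose that a workable $K$ approximates $\mathcal K^+\subseteq\mathcal K_{\lambda^+}$. Suppose also that every tree as in Claim 2.10, whose models are unions of at most $\lambda$ reducts of members of $K$, has an amalgam in $\mathcal K^+$. Then $\mathcal K^+$ contains a jointly universal family of $\lambda^{++}$ models.

**Remark 3.5.** Clauses (d) and (e) are slightly stronger than in [DS04], where $|Q|<\kappa$ in (d), and $K^-_{\rm md}$ and $K_{\rm md}$ are interchanged in (e)(ii)–(iii). Items 3.6–3.11 deal with the forcing that adds one $K$-tree. Claim 3.12 constructs $P$ and is independent of them.

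**Proof of the Theorem.** The forcing $R^*$ adds no $\lambda$-sequences and is $\lambda^{++}$-cc of size $\mu$. So in $V$ we have $\lambda^{<\lambda}=\lambda$ and $2^{\lambda^+}=\mu^{\lambda^+}=\mu$. The tree $\mathcal T$ has size $\lambda^+$, each node lies on a branch, and the Cohen generics give $\mu$ branches in $V$.

Call a forcing *good* if it is $(<\lambda)$-complete, satisfies $*^\varepsilon_\lambda$ and has size $\le\mu$. Good forcings preserve cofinalities and the equations $\lambda^{<\lambda}=\lambda$ and $\mu^{\lambda^+}=\mu$.

Until the end of Claim 3.11, we work in any extension of $V$ by a good forcing. We fix a workable $K$, a set $X$ of at most $\mu$ even members of $K^-_{\rm md}$, and distinct branches $\rho_\Gamma$ for $\Gamma\in X$.

**Definition 3.6.** A *subtree* is a subset of $\mathcal T$ closed under initial segments. A *labelling* of a subtree $D$ is a family $\bar M=\langle M_\eta:\eta\in D\rangle$ of members of $K$ such that $M_\eta=M_\nu{\restriction}\ell(\eta)$ for $\eta\trianglelefteq\nu$, and whose support
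$$\operatorname{supp}\bar M=\Big\{\eta\in D:|M_\eta|\ne\bigcup_{\nu\triangleleft\eta}|M_\nu|\Big\}$$
is small. Labellings are ordered pointwise. For a branch $\rho\subseteq D$, let $M_\rho\in K$ be the eventual value of $M_\eta$ along $\rho$.

We have $|M_\eta|\subseteq\ell(\eta)$, and the support consists of successor nodes. Each $M_\eta$ is the union of the $M_\nu$ with $\nu\trianglelefteq\eta$ in the support. So by Union, for any two labellings,
$$\text{if }M_\nu\le N_\nu\text{ for all }\nu\trianglelefteq\eta\text{ in }\operatorname{supp}\bar M,\text{ then }M_\eta\le N_\eta.\tag{$\dagger$}$$

**Claim 3.7.** Let $\bar N$ be a labelling of $\mathcal T$.

(1) Suppose that $\bar M$ labels a subtree $D$ and $N_\eta\le M_\eta$ for $\eta\in D$. Then $\bar M$ extends to a labelling of $\mathcal T$ above $\bar N$, with support contained in $\operatorname{supp}\bar M\cup\operatorname{supp}\bar N$.

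(2) If $\rho$ is a branch and $N_\rho\le L$, there is $\bar M\ge\bar N$ with $M_\rho=L$ and support contained in $\rho\cup\operatorname{supp}\bar N$.

**Proof of the Claim.** (1) Define $M_\eta$ for $\eta\notin D$ by induction on $\lg(\eta)$.

If $\eta\notin\operatorname{supp}\bar N$, let $M_\eta=\bigcup_{\nu\triangleleft\eta}M_\nu$. This chain grows only at nodes of the two supports, so it has fewer than $\lambda$ distinct members. Its union lies above $\bigcup_{\nu\triangleleft\eta}N_\nu=N_\eta$.

If $\eta\in\operatorname{supp}\bar N$, let $\nu$ be its immediate predecessor. Since $N_\eta{\restriction}\ell(\nu)\le M_\nu$, End Extension gives $L\ge N_\eta$ with $L{\restriction}\ell(\nu)=M_\nu$. Put $M_\eta=L{\restriction}\ell(\eta)$.

(2) Apply (1) with $D=\rho$ and $M_\eta=L{\restriction}\ell(\eta)$. $\bigstar_{3.7}$

**Definition 3.8.** A condition $p\in Q_X$ consists of a labelling $\bar M^p$ of $\mathcal T$, a small set $b^p\subseteq X$, and for each $\Gamma\in b^p$ a $\Gamma$-triple of the form
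$$p(\Gamma)=(A^p_\Gamma,\ h^p_\Gamma,\ M^p_{\rho_\Gamma}).$$
Let $p\le q$ if $\bar M^p\le\bar M^q$, $b^p\subseteq b^q$, and $p(\Gamma)\le q(\Gamma)$ for all $\Gamma\in b^p$.

There are at most $\mu$ conditions. By Union and the closedness of each $\Gamma$, the coordinatewise union of a small increasing sequence of conditions is its least upper bound. Note that increasing the labelling of a condition, while keeping its embeddings, gives a stronger condition.

**Claim 3.9.** $Q_X$ adds a $K$-tree $\bar\Delta$ such that every $\Gamma\in X$ embeds into $\Delta_{\rho_\Gamma}$.

**Proof of the Claim.** For a generic $G$, put
$$\Delta_\eta=\{A\in K:A\le M^p_\eta\text{ for some }p\in G\}.$$
These sets are directed and downward closed, and they cohere by Restriction. They are closed because $Q_X$ is $(<\lambda)$-complete, so that small subsets of $G$ have upper bounds in $G$.

For richness, suppose that $A\le M^p_\eta$, $A\le B$ and $|B|\subseteq\ell(\eta)$. Take a branch $\rho$ through $\eta$. Observation 2.3 gives an embedding $g$ of $B$ into some $L\ge M^p_\rho$ which fixes $|A|$. Claim 3.7(2) gives $q\ge p$ with $M^q_\rho=L$, and then $g(B)\le M^q_\eta$. Richness follows by genericity.

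Finally, let $A\in\Gamma\in X$ and let $p$ be given. Choose $B\in\Gamma$ above $A$ and $A^p_\Gamma$, taking $A^p_\Gamma$ and $h^p_\Gamma$ empty if $\Gamma\notin b^p$. Observation 2.3 and Claim 3.7(2) give $q\ge p$ with $A^q_\Gamma=B$. So $\bigcup_{p\in G}h^p_\Gamma$ embeds $\Gamma$ into $\Delta_{\rho_\Gamma}$. $\bigstar_{3.9}$

**Claim 3.10.** Let $p,q\in Q_X$ and $c=b^p\cap b^q$. Suppose that $D$ is a subtree such that:

1. $\operatorname{supp}\bar M^p\subseteq D$, and $M^q_\eta\le M^p_\eta$ for $\eta\in D$;
2. $\rho_\Gamma\cap\rho_{\Gamma'}\subseteq D$ for distinct $\Gamma,\Gamma'\in c$;
3. for each $\Gamma\in c$, the triples $p(\Gamma)$ and $q(\Gamma)$ have a common upper bound.

Then $p$ and $q$ are compatible.

**Proof of the Claim.** Start with $\bar M=\bar M^p$. We increase $\bar M$ once for each $\Gamma\in c$, taking unions at limits. The step for $\Gamma$ will add only nodes of $\rho_\Gamma$ to the support.

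Consider that step. Write $\rho=\rho_\Gamma$, and let $(A_\Gamma,h_\Gamma,L_\Gamma)$ be above $p(\Gamma)$ and $q(\Gamma)$. By 1 and 2, the nodes of the current support which lie on $\rho$ belong to $D$. So each point of $M_\rho$ is below $\ell(\eta)$ for some $\eta\in\rho\cap D$. If the point is also in $M^q_\rho$, it lies in $M^q_\eta\le M^p_\eta$. Thus
$$|M_\rho|\cap|M^q_\rho|\subseteq|M^p_\rho|.$$

We can therefore rename lawfully the points of $L_\Gamma$ outside $|M^p_\rho|\cup|M^q_\rho|$, changing $h_\Gamma$ accordingly, so that $|L_\Gamma|\cap|M_\rho|=|M^p_\rho|$. The triple is still above $p(\Gamma)$ and $q(\Gamma)$. By Amalgamation and Claim 3.7(2), we increase $\bar M$ so that $L_\Gamma\le M_\rho$. This completes the step.

At the end, $\bar M$ has support contained in the subtree $D'=D\cup\bigcup_{\Gamma\in c}\rho_\Gamma$, and $M^q_\eta\le M_\eta$ for all $\eta\in D'$. By Claim 3.7(1), some labelling $\bar M'\ge\bar M^q$ of $\mathcal T$ agrees with $\bar M$ on $D'$. By $(\dagger)$, $\bar M'\ge\bar M\ge\bar M^p$.

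Equip $\bar M'$ with $(A_\Gamma,h_\Gamma)$ for $\Gamma\in c$, and with the embeddings of $p$ or $q$ for the other members of $b^p\cup b^q$. This is a common extension of $p$ and $q$. $\bigstar_{3.10}$

**Claim 3.11.** $Q_X$ is good.

**Proof of the Claim.** Only the chain condition remains. Fix a bijection $e:\lambda^+\to\mathcal T$, and suppose first that $\lambda>\aleph_0$.

*The strategy.* At move $\zeta>0$, player I lets $q^\zeta_\delta$ be the union of $\langle p^\xi_\delta:\xi<\zeta\rangle$. She chooses a continuous increasing chain $\langle\mathfrak B_\delta:\delta<\lambda^+\rangle$ of elementary submodels of a large $\mathcal H(\chi)$, each of size $\lambda$, with $\mathfrak B_\delta\in\mathfrak B_{\delta+1}$. She arranges that $\lambda+1\subseteq\mathfrak B_0$ and that $K$, $e$, $\langle\rho_\Gamma:\Gamma\in X\rangle$ and $\langle q^\zeta_\delta:\delta<\lambda^+\rangle$ belong to $\mathfrak B_0$. Members of $\mathfrak B_\delta$ of size $\le\lambda$ are subsets of it. For $\delta\in S$, the model $\mathfrak B_\delta$ is closed under small sequences, since $\lambda^{<\lambda}=\lambda$.

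She fixes an injection $F:\bigcup_\delta\mathfrak B_\delta\to\lambda^+$ and a club $C_\zeta$ on which $\mathfrak B_\delta\cap\lambda^+=\delta$ and $F[\mathfrak B_\delta]\subseteq\delta$. For $\delta\in C_\zeta\cap S$, write $q=q^\zeta_\delta$. The *record* of $\delta$ consists of:

- the pairs $(\eta,M^q_\eta)$ for $\eta\in\operatorname{supp}\bar M^q\cap\mathfrak B_\delta$;
- one entry for each $\Gamma\in b^q\cap\mathfrak B_\delta$, defined as follows. Let $L^\xi_\delta$ be the model which $q^\xi_\delta$ puts on $\rho_\Gamma$. The entry lists $\Gamma$, $L^\zeta_\delta{\restriction}\delta$ and $t_\delta(L^\zeta_\delta)$. It also lists the images of $h^q_\Gamma$ and of the sets $|L^\xi_\delta|$, $\xi<\zeta$, under the collapse of $[L^\zeta_\delta]$ to its order type.

The models listed are bounded below $\delta$, so they belong to $\mathfrak B_\delta$ by Local Cardinality. The collapsed objects are small and are built from ordinals below $\lambda\cdot\lambda$. Hence the record belongs to $\mathfrak B_\delta$. Let $f_\zeta(\delta)<\delta$ be its image under $F$, and let $f_\zeta$ be $0$ elsewhere.

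*The strategy wins.* Let $i<j$ in $S\cap\bigcap_{0<\zeta<\varepsilon} C_\zeta$ have the same record at every move. Let $p$ and $q$ be the unions of $\langle q^\zeta_i:\zeta<\varepsilon\rangle$ and $\langle q^\zeta_j:\zeta<\varepsilon\rangle$. Since $\varepsilon$ is a limit, it suffices to show that they are compatible.

Put $D=e[j]$. At every move $D=\mathcal T\cap\mathfrak B_j$, so $D$ is a subtree. We verify the three hypotheses of Claim 3.10.

1. At move $\zeta$ we have $q^\zeta_i\in\mathfrak B_j$, so its support is contained in $D$. By equality of the records, $q^\zeta_i$ and $q^\zeta_j$ have the same label at each node of $D$ in the support of $q^\zeta_j$. Apply $(\dagger)$ and take unions over $\zeta$.

2. At all sufficiently late moves, two given members $\Gamma\ne\Gamma'$ of $b^p$ belong to $\mathfrak B_j$. Then $\rho_\Gamma\cap\rho_{\Gamma'}$ is a member of $\mathfrak B_j$ of size $\le\lambda$, so it is contained in $D$.

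3. Let $\Gamma\in b^p\cap b^q$. At all sufficiently late moves $\zeta$, it has an entry in the record of $j$, and hence the same entry in the record of $i$. Also $|L^\zeta_i|\subseteq\mathfrak B_j\cap\lambda^+=j$. So by (W1), $L^\zeta_i$ and $L^\zeta_j$ are $(i,j)$-twins, say via $\pi^\zeta$.

   The collapsed objects agree, so $\pi^\zeta$ conjugates the two embeddings and maps $|L^\xi_i|$ onto $|L^\xi_j|$ for $\xi<\zeta$. The maps $\pi^\zeta$ therefore increase with $\zeta$. Their union $\pi$ shows that $M^p_{\rho_\Gamma}$ and $M^q_{\rho_\Gamma}$ are twins and that $h^q_\Gamma=\pi h^p_\Gamma\pi^{-1}$. (As for vocabularies, either $L^\zeta_i=L^\zeta_j$ throughout, or both eventually interpret all of $\tau_i$.) Apply Claim 2.7.

Now let $\lambda=\aleph_0$. Given $\langle q_\delta:\delta<\omega_1\rangle$, form the records once, with no earlier moves to list. Fodor's lemma gives $i<j$ with the same record, and the verification above applies to $p=q_i$ and $q=q_j$. $\bigstar_{3.11}$

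**Claim 3.12.** In $V$ there is a good forcing $P$ of size $\mu$ such that $W=V^P$ satisfies (c) and the following. The set $\mathcal H(\lambda^{++})^W$ is the union of an increasing sequence $\langle H_\beta:\beta<\lambda^{++}\rangle$ of transitive sets of size $\mu$, closed under small sequences, with $H_0=\mathcal H(\lambda^{++})^V$. Moreover:

$(\ddagger)$ If $0<\beta<\lambda^{++}$, $x\in H_\beta$, $\varphi$ is $\Sigma_1$, and some good forcing in $W$ forces $\varphi(x,H_0,H_\beta)$, then $\varphi(x,H_0,H_\beta)$ holds in $W$.

**Proof of the Claim.** A $(<\lambda)$-support iteration of good forcings of length $<\mu^+$ is good. This follows from Fact 3.2 and $\mu^\lambda=\mu$, if we take the iterands to have universe contained in $\mu$ and use nice names for their elements. The part of a good forcing above a condition is good, by the same strategy. Adding one Cohen subset of $\lambda$ is good, since player I can let $f_\zeta(i)<\lambda$ code $q^\zeta_i$.

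Let $P$ be such an iteration, of length $\mu\cdot\lambda^{++}$. Write $W_\xi$ for the model after $\xi$ stages, and put $H_\beta=\mathcal H(\lambda^{++})^{W_{\mu\cdot\beta}}$. The first $\mu$ stages add Cohen subsets of $\lambda$.

For $\beta>0$, members of $H_\beta$ are coded by subsets of $\lambda^+$, so $\mu^{\lambda^+}=\mu$ names suffice for them. Assign to each pair consisting of a $\Sigma_1$ formula $\varphi$ and such a name, for a set $x$, a stage $\xi\in[\mu\cdot\beta,\mu\cdot\beta+\mu)$. At that stage use a good forcing of $W_\xi$ which forces $\varphi(x,H_0,H_\beta)$, if there is one. Otherwise use the trivial forcing.

Completeness, the first $\mu$ stages and a count of names give (c). By the $\lambda^+$-cc, every subset of $\lambda^+$ in $W$ appears before the end of the iteration. So the $H_\beta$ are as described.

Suppose that a good $R\in W$ forces $\varphi(x,H_0,H_\beta)$, and let $\xi$ be the assigned stage. No small sequences of ordinals are added, so by the factor lemma [Bm83], $W$ is a generic extension of $W_\xi$ by a $(<\lambda)$-support iteration $P'$ of good forcings. Some $p\in P'$ forces that $\dot R$ is good and forces $\varphi(x,H_0,H_\beta)$.

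The part of $P'$ above $p$, followed by $\dot R$, is then a good forcing of $W_\xi$ which forces this statement. So the statement was made true at stage $\xi$. Being $\Sigma_1$, it remains true in $W$. $\bigstar_{3.12}$

This gives (a)–(c). We prove the remaining clauses in $W$.

*Clause (d).* Choose a maximal antichain $I_j$ inside each of the given dense sets, for $j<\lambda^+$. By the $\lambda^+$-cc there is $Q_0\subseteq Q$ of size $\le\lambda^+$ which contains every $I_j$ and, for any two of its elements, a maximal antichain in the set of their common upper bounds. If $G\subseteq Q$ is generic, then $G\cap Q_0$ is directed and meets every $I_j$.

The existence of such a subset of $Q_0$ is a $\Sigma_1$ statement about a copy of $(Q_0,\le,\langle I_j\rangle)$ in $\mathcal H(\lambda^{++})$. So it holds by $(\ddagger)$. For $\lambda=\aleph_0$, recall that $MA(\aleph_1)$ follows from its restriction to forcings of size $\aleph_1$.

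*Clause (e).* By Local Cardinality $K$ has size $\le\lambda^+$. After renaming its symbols, we have $(K,\le)\in H_\beta$ for all large $\beta$. For such $\beta$, let $X$ be the set of even members of $K^-_{\rm md}$ in $H_\beta$, and assign to them distinct branches from $V$. By Claims 3.9 and 3.11, a good forcing forces:

> There are a $K$-tree $\bar\Delta$ and a function assigning to each even $\Gamma\in K^-_{\rm md}\cap H_\beta$ a branch $\rho\in H_0$ and an embedding of $\Gamma$ into $\Delta_\rho$.

This is $\Sigma_1$ in $(K,\le,\mathcal T,\lambda,\lambda^+)$, $H_0$ and $H_\beta$. Indeed, all quantifiers after the initial ones are bounded by the witnesses or by $H_\beta$, which contains all small sequences from $K$ and all small lawful maps. By $(\ddagger)$, such a tree $\bar\Delta^\beta$ exists in $W$. For the smaller $\beta$, repeat one of these trees.

We have (i), and (ii) holds for every $K$-tree. For (iii), the image of $\Gamma$ under $\alpha\mapsto2\alpha$ is even and belongs to $H_\beta$ for all large $\beta$.

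*Clause (f).* By (e), some $h$ with domain $\bigcup_{A\in\Gamma^-}|A|\subseteq\mathrm{Ev}$ embeds $\Gamma^-$ into some $\Delta\in K_{\rm md}$. Define a lawful $k$ on $\lambda^+$ as $h^{-1}$ on the range of $h$ and as $\alpha\mapsto2\alpha+1$ elsewhere. Then $\{k(M):M\in\Delta\}$ belongs to $K_{\rm md}$ and contains $\Gamma^-$. $\bigstar_{3.3}$

**Proof of the Conclusion.** Use $W=V_0^{R^**\dot P}$. Both steps preserve cofinalities. Their composition is $\lambda^{++}$-cc and has a dense subset of size $\mu$, so it preserves $\mu^\kappa=\mu$. This and the Theorem give (2) and (3).

For (1) and (4), take the trees $\bar\Delta^\beta$ from (e). For $\beta<\lambda^{++}$ and $\xi<\lambda^+$, consider the tree of models
$$\big\langle M_{\Delta^\beta_{\langle\xi\rangle^\frown\eta}}:\eta\in\mathcal T\big\rangle .$$
It is $\le_{\mathcal K}$-increasing. Each of its models has size $\lambda$, by Density and richness, and is a union of at most $\lambda$ reducts of members of $K$. Let $M^*_{\beta,\xi}$ be an amalgam, given by Claim 2.10 in case (1) and chosen in $\mathcal K^+$ in case (4).

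If $\rho$ is a branch through $\langle\xi\rangle$, the union of the embeddings along $\rho$ embeds $M_{\Delta^\beta_\rho}$ into $M^*_{\beta,\xi}$. In particular, $M^*_{\beta,\xi}$ has size $\lambda^+$.

Every model in the approximated class embeds into $M_\Gamma$ for some $\Gamma\in K^-_{\rm md}$. By (e)(iii), $M_\Gamma$ embeds into some $M_{\Delta^\beta_\rho}$. So the $\lambda^{++}$ models $M^*_{\beta,\xi}$ are jointly universal. $\bigstar_{3.4}$
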